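# Saturated finite groups: a uniform bound in rank two, and the non-abelian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is *saturated* if every saturated transfer system on it comes from a linear isometries operad. MacBrough proved that an abelian group of rank two and order $p^n$ is saturated once $p$ exceeds a tower-type function of $n$. We replace this function by an absolute constant. We also prove Aitken's conjecture that every saturated group is abelian, and we find obstructions at the primes 5 and 7. This classifies the saturated groups among all finite groups whose Sylow $p$-subgroups are cyclic for $7\le p<50000$.

## 1. Introduction

Let $G$ be a finite group. A *transfer system* is a conjugation-invariant partial order $\to$ on the subgroups of $G$, refining inclusion, such that $K\to H$ and $L\le H$ imply $K\cap L\to L$. It is *saturated* if $K\to H$ and $K\le L\le H$ imply $L\to H$.

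By Blumberg and Hill [BH, Theorem 4.18], the linear isometries operad of a real $G$-universe $\mathcal U$ has the transfer system
$$\operatorname{Tr}(\mathcal U)=\{K\to H:\ \operatorname{Ind}_K^H(\mathcal U|_K)\text{ embeds in }\mathcal U|_H\}.$$
This system is always saturated. The group $G$ is called *saturated* if every saturated transfer system on $G$ has this form.

### Previous results

- Rubin [R] proved that cyclic groups of prime power order are saturated. He also proved that $C_{pq}$, for distinct primes $p,q$, is saturated if and only if $p,q>3$.
- After work of Hafeez–Marcus–Ormsby–Osorno [HMOO] and Bannwart [B], MacBrough [M] proved that cyclic groups of order prime to 6 are saturated. He also proved that abelian groups of rank at least three are not.
- The best result in rank two is also in [M]. Such an abelian group is saturated if each Sylow subgroup, of order $p^n$ say, satisfies $p\ge f(n)$. Here $f(n)$ is the threshold for the existence of what [M] calls a *tight pair*. The bound obtained for $f(n)$ is a tower of exponentials of height about $n$, and MacBrough asks whether $f$ is elementary recursive [M, Question 1.4].
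- Xia [X] proved that certain non-abelian $p$-groups are not saturated. Aitken [A] proved the same for Hamiltonian groups and for the non-abelian symmetric and alternating groups. Aitken conjectures that every saturated group is abelian [A, Conjecture 4.2], and records the rank two case as open.

### New results

**Theorem A.** *Let $G$ be an abelian group of rank at most two and order prime to 6. Suppose that its Sylow $p$-subgroup is cyclic for every $p<50000$. Then $G$ is saturated. Moreover, $f(n)\le 50000$ for all $n$.*

Thus for a fixed prime $p>50000$, all the groups $C_{p^m}\times C_{p^n}$ are saturated. The theorem in [M] covers only finitely many non-cyclic $p$-groups for each $p$.

**Theorem B.** *Every saturated finite group is abelian.*

**Theorem C.** *A saturated group has no subgroup isomorphic to $C_5\times C_5$, or to $C_7\times C_7\times C_q$ for a prime $q$.*

So the condition "order prime to 6" does not suffice in rank two, and 50000 cannot be replaced by 7 in Theorem A.

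**Corollary D.** *Let $G$ be any finite group whose Sylow $p$-subgroups are cyclic for $7\le p<50000$. Then $G$ is saturated if and only if one of the following holds:*

1. *$G$ is cyclic of prime power order;*
2. *$G$ is abelian of rank at most two, has order prime to 6, and has a cyclic Sylow 5-subgroup.*

The constant 50000 is not optimized. Beyond Theorem C, we do not decide what happens for Sylow subgroups of rank two at the primes $7\le p<50000$.

The tower in [M] arises because new random choices are made at each level of the subgroup lattice, and the losses compound. We make one random choice of $2p$ digits and reuse it at every level. This is possible because we take our cosets from pencils of lines in $\mathbb Q_p^2$ whose centres lie just outside $\mathbb Z_p^2$.

## 2. Preliminaries

Let $\mathcal C$ be a conjugation-invariant set of subgroups of $G$. Define $\mathcal R_{\mathcal C}$ by declaring $K\to H$ when $K\le H$ and every member of $\mathcal C$ contained in $H$ is contained in $K$. This is a saturated transfer system.

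Every saturated transfer system $\mathcal R$ has this form (compare [M, Lemma 2.9]). Indeed, let $\mathcal C$ consist of the subgroups that receive no arrow from a proper subgroup. If $K\to H$ is in $\mathcal R$ and $L\in\mathcal C$ lies in $H$, then $K\cap L\to L$, so $L\le K$. Conversely, let $K\to H$ be in $\mathcal R_{\mathcal C}$, and take $L$ minimal with $L\to H$ in $\mathcal R$. Then $L\in\mathcal C$, so $L\le K$, and saturation puts $K\to H$ in $\mathcal R$.

**Lemma 2.1.** *If $G$ is saturated and $H\le G$ satisfies $G=H\,C_G(H)$, then $H$ is saturated.*

*Proof.* An $H$-invariant set $\mathcal C$ of subgroups of $H$ is $G$-invariant. Realize $\mathcal R_{\mathcal C}$ on $G$ and restrict the universe to $H$. ∎

Now let $G$ be abelian, and write its character group $A$ additively. A universe is determined by the set $U\subseteq A$ of characters in its complexification. The possible sets are those with $0\in U=-U$. By Frobenius reciprocity, $K\to H$ is in $\operatorname{Tr}(\mathcal U)$ exactly when $U+H^\perp=U+K^\perp$. Taking annihilators of the members of $\mathcal C$ gives the following criterion.

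**Lemma 2.2.** *An abelian group $G$ is saturated if and only if, for every set $\mathcal F$ of subgroups of $A$, there is a set $U\subseteq A$ with $0\in U=-U$ such that for all $C\le C'\le A$,*
$$U+C=U+C'\iff\text{every }B\in\mathcal F\text{ containing }C\text{ contains }C'.\tag{1}$$

## 3. Markings

Let $P$ be a finite abelian $p$-group, or $\mathbb Z_p$, or $\mathbb Z_p^2$. "Subgroup" will mean open subgroup, and "coset" will mean a coset of such a subgroup. A point $z$ of a coset $Z$ is *generic* for a family $\mathcal M$ of cosets if every member of $\mathcal M$ containing $z$ contains $Z$.

**Definition.** A *marking* of $P$ assigns to each proper subgroup $B$ two cosets $T_B,S_B$ of $B$, subject to the conditions below. The cosets $T_B,-T_B,S_B,-S_B$ are called *marked*.

- **(M1)** No marked coset contains $0$.
- **(M2)** For proper subgroups $B,C$ and either sign, $S_B\not\subseteq\pm T_C$. Also, $T_B\subseteq\pm T_C$ only if $B=C$.
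- **(M3)** Every coset has a point that is generic for the family of marked cosets.

Markings are a geometric form of MacBrough's weak generating schemes. The idea of using two kinds of marks to pass to products is his.

A marking of $P$ induces a marking of each finite quotient $P/N$: keep only the subgroups containing $N$.

**Proposition 3.1.** *Let $G$ be abelian with character group $A$. If every Sylow subgroup $A_p$ has a marking, then $G$ is saturated.*

*Proof.* Let $\mathcal F$ be a set of subgroups of $A$, and put $S_{A_p}=A_p$. For $B=\prod_q B_q\in\mathcal F$ and a prime $p$ with $B_p\ne A_p$, define a coset of $B$ by
$$X_{B,p}=T_{B_p}\times\prod_{q\ne p}S_{B_q}.$$
Let $U$ be the complement of the union of all the cosets $\pm X_{B,p}$. Then $0\in U=-U$.

Any coset $Z=\prod_q Z_q$ disjoint from $U$ lies in a single $\pm X_{B,p}$. To see this, choose a generic point in each $Z_q$. The resulting point of $Z$ lies in some $\pm X_{B,p}$, which then contains $Z$.

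Hence $A\setminus(U+C)$ is the union of the cosets $\pm X_{B,p}$ with $B\ge C$. This proves "$\Leftarrow$" in (1).

For the converse, suppose $U+C=U+C'$, and suppose that $B\in\mathcal F$ contains $C$ but not $C'$. Choose $p$ with $C'_p\not\le B_p$. The coset $X_{B,p}+C'$ is disjoint from $U$, so it lies in some $\pm X_{D,q}$. If $q\neq p$, then $S_{B_q}\subseteq\pm T_{D_q}$. If $q=p$, then $T_{B_p}\subseteq\pm T_{D_p}$, with $D_p\ge B_p+C'_p>B_p$. Both are impossible by (M2). ∎

**Example 3.2.** For $p\ge5$, mark $\mathbb Z_p$ by assigning to $B=p^{a+1}\mathbb Z_p$ the cosets $T_B=p^a+B$ and $S_B=2p^a+B$. The marked cosets are pairwise disjoint and avoid $0$. If a coset contains $0$, then $0$ is generic in it. Otherwise all its points have the same valuation and the same first nonzero digit, so all are generic.

The main work is the next theorem, proved in Sections 4 and 5.

**Theorem 3.3.** *If $p>50000$, then $\mathbb Z_p^2$ has a marking.*

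*Proof of Theorem A from Theorem 3.3.* Each $A_p$ is a quotient of $\mathbb Z_p$ with $p\ge5$, or of $\mathbb Z_p^2$ with $p>50000$. So Proposition 3.1 shows that $G$ is saturated.

For the bound on $f$ we use [M, Proposition 3.8]. Suppose that for each $1\ne H\le G$ we have disjoint nonempty sets $\mathsf A(H),\mathsf T(H)$ of nontrivial characters of $H$, each closed under complex conjugation. That proposition gives a tight pair under two conditions:

1. No member of $\mathsf A(H)\cup\mathsf T(H)$ restricts to a member of $\mathsf T(K)$, for $1\ne K<H$.
2. Every character of every $K\le G$ has an extension $\psi$ to $G$ with $\psi|_H\notin\mathsf A(H)\cup\mathsf T(H)$ for all $H\not\le K$.

Identify characters of $H$ with cosets of $H^\perp$. Take $\mathsf A(H)=\{\pm S_{H^\perp}\}$ and $\mathsf T(H)=\{\pm T_{H^\perp}\}$. Nontriviality is (M1), disjointness and condition 1 follow from (M2), and condition 2 follows from (M3). ∎

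## 4. One choice of digits

Fix $p>50000$. We identify $\mathbb F_p$ with the set of digits $\{0,\dots,p-1\}$, and put $\mathbb D=\mathbb F_p\cup\{\infty\}$. Choose a quadratic non-residue $\nu$ and set
$$e_d=(\nu d^2-1)/24\in\mathbb F_p\quad(d\in\mathbb F_p),\qquad e_\infty=e_0.$$
Since $\nu d^2\notin\{1,25,49\}$, we have $e_d\notin\{0,1,2\}$.

A *digital line* is a function $\mathbb F_p\to\mathbb F_p$ of the form $d\mapsto\lfloor\mu_0+\mu_1d\rfloor\bmod p$, where $\mu_0,\mu_1\in\mathbb R$.

There are at most $p^6$ digital lines. The integer parts of $\mu_0,\mu_1$ matter only modulo $p$, which gives $p^2$ choices. For $\mu_0,\mu_1\in[0,1)$, the function is determined by which of the $L=\binom p2$ inequalities $\mu_0+\mu_1d\ge k$, $1\le k\le d<p$, hold. Increasing $\mu_0$ slightly changes none of them. So the number of possibilities is at most the number of regions cut out by $L$ lines, which is at most $1+L+\binom L2\le p^4$.

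**Lemma 4.1.** *There are $u_d,u'_d\in\mathbb F_p$, for $d\in\mathbb D$, with*
$$u_d\notin\{0,\pm e_d,\pm(e_d-2)\},\qquad u_d'\notin\{0,\pm u_d\},\tag{2}$$
*and with the following property. For all digital lines $\alpha,\beta$ and every affine function $\ell:\mathbb F_p\to\mathbb F_p$, more than 200 values $t\in\mathbb F_p$ satisfy*
$$\alpha(d)+t\ell(d),\ \ \beta(d)-t\ell(d)\ \notin\ \{u_d,u_d'\}\quad\text{for all }d\in\mathbb F_p\text{ with }\ell(d)\ne0.\tag{3}$$

*Proof.* Choose $u_\infty,u'_\infty$ arbitrarily subject to (2). Then choose $u_0,u_0',\dots,u_{p-1},u'_{p-1}$ in turn, each uniformly among the values allowed by (2).

Fix $\alpha,\beta,\ell$. Let $N_i$ be the number of values $t$ not yet excluded by (3) after $i$ choices. Each choice excludes at most two values. Conditional on the past, it excludes any given value with probability at most $\theta=2/(p-5)$.

We claim that for $0<\lambda\le1$,
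$$\mathbb E\big[\lambda^{N_{i+1}/2}\mid\text{past}\big]\le\big(\lambda+\theta(1-\lambda)\big)^{N_i/2}.\tag{4}$$
This is trivial if $N_i=0$, and follows from concavity of the square root if $N_i=1$. Suppose $N_i\ge2$. The drop $D=N_i-N_{i+1}$ lies in $[0,2]$ and has conditional mean at most $\theta N_i$. Convexity and Bernoulli's inequality give
$$\mathbb E\big[\lambda^{-D/2}\mid\text{past}\big]\le1+(\lambda^{-1}-1)\frac{\theta N_i}2\le\big(1+(\lambda^{-1}-1)\theta\big)^{N_i/2},$$
which proves (4).

We have $(1-\theta)^{2p}\ge e^{-4p/(p-7)}>1/55$. Iterating (4), starting from $\lambda=1/4$, gives
$$\mathbb E\big[4^{-N_{2p}/2}\big]\le\Big(1-\tfrac34(1-\theta)^{2p}\Big)^{p/2}\le e^{-3p/440}.$$
Hence $\Pr(N_{2p}\le200)\le4^{100}e^{-3p/440}$.

There are at most $p^{14}$ triples $(\alpha,\beta,\ell)$, so it suffices that
$$14\ln p+100\ln4-3p/440<0.$$
At $p=50000$ the left side is less than $152+139-340<0$, and it decreases for larger $p$. ∎

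Fix such digits from now on.

## 5. A marking of $\mathbb Z_p^2$

Put $V=\mathbb Z_p^2$, with coordinates $x,y$. Write $\operatorname{ord}$ for the $p$-adic valuation. Write $\delta_b(c)\in\mathbb F_p$ for the coefficient of $p^{b-1}$ in the base $p$ expansion of $c$. It depends only on $c\bmod p^b$, and $\delta_b(c+p^{b-1}t)=\delta_b(c)+t$ in $\mathbb F_p$.

Call a proper subgroup $B$ *basic* if $V/B$ is cyclic or $B=pV$. By the theory of elementary divisors, every proper subgroup is uniquely of the form $p^aB$ with $a\ge0$ and $B$ basic. We first mark the basic subgroups and then rescale.

### 5.1. Tubes

For $d\in\mathbb F_p$ put $(x_d,y_d)=(x,\,y-dx)$, and put $(x_\infty,y_\infty)=(y,x)$. For $b\ge1$, $s\in\mathbb Z/p^{b-1}$ and $c\in\mathbb Z/p^b$, define the *tube*
$$[d,b;s,c]=\{z\in V:\ y_d(z)-ps\,x_d(z)\equiv c\pmod{p^b}\}.$$
Each proper subgroup with cyclic quotient equals $[d,b;s,0]$ for a unique triple $(d,b,s)$, and its cosets are the tubes $[d,b;s,c]$. Negation replaces $c$ by $-c$. The inclusion $[d,b;s,c]\subseteq[d',b';s',c']$ holds exactly when
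$$d=d',\quad b\ge b',\quad s\equiv s'\pmod{p^{b'-1}},\quad c\equiv c'\pmod{p^{b'}}.\tag{5}$$

Define $\varepsilon_{2i+1}=p^i$ and $\varepsilon_{2i+2}=2p^i$ for $i\ge0$. Then
$$\operatorname{ord}(\varepsilon_b-\varepsilon_{b'})=\lfloor(b'-1)/2\rfloor\qquad(b>b').\tag{6}$$

**Lemma 5.1.** *For $\xi\in\mathbb Z_p$ and $k\in\mathbb Z$, at most three integers $b\geq1$ satisfy $\operatorname{ord}(\xi-\varepsilon_b)=b-k$.*

*Proof.* If $b'<b$ are solutions, then $\operatorname{ord}(\varepsilon_b-\varepsilon_{b'})=b'-k$. By (6), $b'-\lfloor(b'-1)/2\rfloor=k$. At most two integers $b'$ satisfy this, so at most two solutions are smaller than another solution. ∎

### 5.2. The basic marks

Let
$$E_d=\{0,\,1,\,2,\,\pm u_d,\,2\pm u_d\}\subseteq\mathbb F_p.$$
Then $|E_d|\le7$, and $e_d\notin E_d$ by (2).

Let $B=[d,b;s,0]$. Define an integer $\kappa(B)$ as follows. If $b\ge2$ and the digit $r=s\bmod p$ lies in $E_d$, put $\kappa(B)=e_d-r$. In all other cases put $\kappa(B)=0$. For each $d$, the function $\kappa$ takes at most seven nonzero values.

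Define $T_B=[d,b;s,c]$, where $c$ is determined by
$$c\equiv s+\kappa(B)-\varepsilon_b\pmod{p^{b-1}},\qquad\delta_b(c)=u_d.\tag{7}$$
Define $S_B$ in the same way, with $u'_d$ in place of $u_d$.

It remains to mark $pV$. Put $x^*=u'_\infty$. Apply Lemma 4.1 with $\alpha(d)=-dx^*$, $\beta(d)=dx^*$ and $\ell=1$, and take two distinct values $t_1,t_2$ satisfying (3). Set
$$T_{pV}=(x^*,t_1)+pV,\qquad S_{pV}=(x^*,t_2)+pV.$$
By (2) and (3), these two cosets meet none of the tubes $[d,1;0,\pm u_d]$, $d\in\mathbb D$.

**Lemma 5.2.** *The basic marked cosets are disjoint from $pV$, and (M2) holds for basic $B,C$.*

*Proof.* Let $M=[d,b;s,c]$ be $T_B$ or $S_B$. If $b=1$, then $c$ is $u_d$ or $u'_d$, so it is nonzero. If $b\ge2$, put $\rho=s+\kappa(B)\bmod p$, so that $\rho\notin E_d$. Modulo $p$ we have $c\equiv\rho-2$ when $b=2$, and $c\equiv\rho$ when $b\ge3$. Therefore
$$c\not\equiv0,\pm u_d\pmod p\qquad(b\ge2).\tag{8}$$
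Together with $x^*\ne0$, this proves the first assertion.

Suppose $M\subseteq\pm T_C$, where $T_C=[d,b';s',c']$. If $b'=1$, then (8) and (2) force $B=C$ and $M=T_C$.

Now let $b'\ge2$. By (5), $B$ and $C$ have the same $\kappa$ and the same $\rho$. Thus $c+c'\equiv2(\rho-i)\pmod p$ for some $i\in\{0,1,2\}$. This is nonzero, so the sign must be $+$. Then (5) and (7) give $\varepsilon_b\equiv\varepsilon_{b'}\pmod{p^{b'-1}}$. Since $\lfloor(b'-1)/2\rfloor<b'-1$, equation (6) forces $b=b'$. Again $B=C$ and $M=T_C\neq S_C$.

Finally, no tube lies in a coset of $pV$. A coset of $pV$ can lie in a tube only if $b=1$, and the choice of $t_1,t_2$ excludes this for the tubes $\pm T_C$. Also $S_{pV}\ne\pm T_{pV}$, since $t_1\neq t_2$ and $x^*\ne0$. ∎

### 5.3. The key estimate

Let $\mathcal M$ consist of the basic marked cosets together with $pV$.

Fix $z\in V$ and $0\ne h\in V$, and put $z_t=z+th$ for digits $t$. Say that a coset $M$ of a subgroup $B$ *hits* $t$ if
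$$z_t\in M,\qquad h\notin B,\qquad ph\in B.$$
A single coset hits at most one digit.

**Proposition 5.3.** *Some digit is hit by no member of $\mathcal M$.*

*Proof.* Write $h=p^jv$ with $v\notin pV$. Exactly one $d\in\mathbb D$ has $y_d(v)\equiv0\pmod p$. Call it *parallel*, and call the others *transverse*.

**Step 1: grouping the tubes into pencils.** For $\eta\in\mathbb Z_p$ define
$$w_{d,\eta}=\frac{y_d-p\eta x_d}{1+px_d}:\ V\longrightarrow\mathbb Z_p.$$
Clearing the denominator shows that
$$\{w_{d,\eta}\equiv c\pmod{p^b}\}=[d,b;c+\eta,c].$$

For a sign $\sigma$, let the *sheet* $(d,b,\kappa,\sigma)$ be the family of tubes $\sigma T_B,\sigma S_B$, where $B$ ranges over the subgroups $[d,b;s,0]$ with $\kappa(B)=\kappa$. Put $\eta=\varepsilon_b-\kappa$ and $w=w_{d,\eta}$. By (7), every member of this sheet has the form
$$\{z':\ w(\sigma z')\equiv c\pmod{p^b}\}\quad\text{with}\quad\delta_b(c)\in\{u_d,u_d'\}.\tag{9}$$

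**Step 2: a sheet hits at most two digits.** Let $(a_1,a_2)$ and $(v_1,v_2)$ be the coordinates of $\sigma z$ and $\sigma v$ in the system $(x_d,y_d)$. For $\tau,\tau'\in\mathbb Z_p$, direct calculation gives
$$w(\sigma(z+\tau'v))-w(\sigma(z+\tau v))=\frac{(\tau'-\tau)\,\Delta}{(1+pa_1+p\tau v_1)(1+pa_1+p\tau'v_1)},\tag{10}$$
where
$$\Delta=v_2(1+pa_1)-pv_1(a_2+\varepsilon_b-\kappa).$$
The denominator in (10) is congruent to $1$ modulo $p$.

A tube that hits $t$ contains $z_t$ and $z_t+ph$, but not $z_t+h$. By (9) and (10), the sheet can therefore hit a digit only if
$$j+\operatorname{ord}\Delta=b-1.\tag{11}$$
When (11) holds, the $p$ values $w(\sigma z_t)$ agree modulo $p^{b-1}$ and are distinct modulo $p^b$. So $t\mapsto\delta_b(w(\sigma z_t))$ is a bijection. By (9), the sheet hits at most two digits.

**Step 3: few levels $b$ matter.** If $d$ is transverse, then $\Delta\equiv\sigma y_d(v)\pmod p$ is a unit. So (11) says $b=j+1$, and for this $b$ equation (10) gives
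$$\delta_b(w(\sigma z_t))=\delta_b(w(\sigma z))+\sigma t\,y_d(v)\quad\text{in }\mathbb F_p.\tag{12}$$

If $d$ is parallel, then $p\mid v_2$ and $v_1$ is a unit. Hence $\Delta=pv_1(\xi-\varepsilon_b)$, where
$$\xi=\frac{v_2(1+pa_1)}{pv_1}-a_2+\kappa\in\mathbb Z_p$$
does not depend on $b$. Condition (11) becomes $\operatorname{ord}(\xi-\varepsilon_b)=b-j-2$. By Lemma 5.1, for each $(\kappa,\sigma)$ it holds for at most three values of $b$.

**Step 4: the exceptional contributions.** We bound the number of digits hit by four subfamilies of $\mathcal M$.

(a) The five cosets of $pV$ in $\mathcal M$ hit at most $5$ digits.

(b) For the parallel direction there are two signs and at most eight values of $\kappa$, each pair having at most three relevant levels. These sheets hit at most $2\cdot8\cdot3\cdot2=96$ digits.

(c) If $\infty$ is transverse, its sheets hit at most $2\cdot8\cdot2=32$ digits.

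(d) Suppose a sheet with transverse $d\in\mathbb F_p$ and $\kappa\ne0$ hits a digit. Then $b=j+1\ge2$, so every $z_t$ is congruent to $z$ modulo $pV$. By (7) and the definition of $\kappa$,
$$\sigma\big(y(z)-d\,x(z)\big)\equiv e_d-\varepsilon_{j+1}\pmod p.$$
This is a quadratic equation in $d$ with nonzero leading coefficient. For each sign it has at most two solutions. These sheets hit at most $2\cdot2\cdot7\cdot2=56$ digits.

Together, these subfamilies hit at most $189$ digits.

**Step 5: the main contribution.** The remaining sheets that can hit a digit have $d\in\mathbb F_p$ transverse, $\kappa=0$ and $b=j+1$. For these, $w=Y-dX$, where
$$X=\frac{x}{1+px},\qquad Y=\frac{y-p\varepsilon_bx}{1+px}$$
do not depend on $d$.

For integers $m,n$ we have $\delta_b(n-dm)=\lfloor(n-dm)/p^{b-1}\rfloor\bmod p$. Taking integer representatives modulo $p^b$, we see that
$$\alpha(d)=\delta_b\big(Y(z)-dX(z)\big),\qquad\beta(d)=\delta_b\big(Y(-z)-dX(-z)\big)$$
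are digital lines. Put $\ell(d)=y(v)-d\,x(v)\bmod p$.

By (9) and (12), a digit satisfying (3) is hit by none of the remaining sheets. Lemma 4.1 provides more than 200 such digits. At most 189 of them are hit in Step 4. ∎

### 5.4. Proof of Theorem 3.3

We first show that every coset $Z$ has a point generic for $\mathcal M$. Let $Z=Z_0$ be a coset of $C_0$. Choose subgroups $C_0>C_1>\cdots$, each of index $p$ in the previous one, with intersection $0$.

Given $Z_i=z+C_i$, choose $h\in C_i\setminus C_{i+1}$. Take the digit $t$ provided by Proposition 5.3, and put $Z_{i+1}=z+th+C_{i+1}$.

Suppose that $M\in\mathcal M$, a coset of $B$, contains $Z_{i+1}$. Then $z+th\in M$ and $ph\in C_{i+1}\le B$. Since $M$ does not hit $t$, we get $h\in B$. Hence $M$ contains $Z_i$.

By compactness the $Z_i$ intersect in a point. Any member of $\mathcal M$ containing that point is open, so it contains some $Z_i$, and therefore contains $Z_0$. The point is thus generic.

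Now set $T_{p^aB}=p^aT_B$ and $S_{p^aB}=p^aS_B$ for $B$ basic. By Lemma 5.2, these cosets and their negatives lie in the shell $p^aV\setminus p^{a+1}V$. The shells are disjoint and avoid $0$. So (M1) holds, and (M2) follows from Lemma 5.2.

For (M3), let $Z$ be a coset, and let $a$ be maximal with $Z\subseteq p^aV$. Choose $z\in p^{-a}Z$ generic for $\mathcal M$. Since $pV\in\mathcal M$ does not contain $p^{-a}Z$, we have $z\notin pV$. A marked coset containing $p^az$ therefore has the form $p^aM$, where $M$ is a basic marked coset containing $z$. It follows that $p^aM\supseteq Z$. ∎

This completes the proof of Theorem A.

## 6. Small primes

**Proposition 6.1.** *The groups $C_p\times C_p$ for $p\le5$, and $C_7\times C_7\times C_q$ for any prime $q$, are not saturated.*

The case $C_2\times C_2$ is in [R].

*Proof.* For $d\in\mathbb F_p$, let $L_d\le\mathbb F_p^2$ be the kernel of $y_d=y-dx$. Shears $y\mapsto y-ax$ and rescalings of $y$ permute the $L_d$, so we may use them to normalize coordinates.

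Let $p\le5$, and suppose $U$ satisfies (1) for $\mathcal F=\{L_d:d\in\mathbb F_p\}$. Then $U$ meets every vertical line, and $y_d(U)\ne\mathbb F_p$ for every $d$. After a shear we may assume $(1,0)\in U$. If $p\le3$, this already gives $y_1(U)=\mathbb F_p$. If $p=5$, we may rescale so that $U$ contains $(2,0)$ or $(2,2)$. Then $y_1(U)=\mathbb F_5$ or $y_3(U)=\mathbb F_5$, respectively. Each case is a contradiction.

Now let $A=\mathbb F_7^2\times\mathbb Z/q$. Suppose $U$ satisfies (1) for
$$\mathcal F=\{L_d\times0,\ L_d\times\mathbb Z/q:\ d\in\mathbb F_7\}.$$
Let $U_t\subseteq\mathbb F_7^2$ be the fibre over $t\in\mathbb Z/q$, and let $W=\bigcup_tU_t$. Every $U_t$ meets every vertical line. Also $0\in W=-W$, and $y_d(W)\ne\mathbb F_7$ for every $d$.

Take any three points $(1,a),(2,2b),(4,4c)\in W$. Then $y_d(W)$ contains
$$0,\quad\pm(a-d),\quad\pm2(b-d),\quad\pm4(c-d).$$
If $a=b$, choose $d\ne a$ with $c-d=\pm(a-d)$. The displayed values then fill $\mathbb F_7$, which is impossible.

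So $a\ne b$, and we may normalize to $a=0$, $b=1$. The choices $d=4,5,6$ rule out $c\in\{0,1\}$, $c\in\{4,6\}$ and $c\in\{2,3\}$, respectively. Hence $c=5$. In the original coordinates, every such triple satisfies $c-a=5(b-a)$.

Any two of $a,b,c$ thus determine the third. By this and symmetry, $W$ has exactly one point on each vertical line with $x\ne0$. These six points must lie in every $U_t$.

In the normalized coordinates, their $y$-values are $0,\pm1,\pm2$. Since $y_0(W)$ is symmetric and proper, it equals this set. So $y_0(U_t)=y_0(W)$ for all $t$. This says that $U+(L_0\times0)=U+(L_0\times\mathbb Z/q)$, contradicting (1). ∎

## 7. Saturated groups are abelian

We use four standard facts about finite groups (see [Ro]).

- **Frobenius.** If $N_G(Q)/C_G(Q)$ is a $q$-group for every $q$-subgroup $Q$, then $G$ has a normal $q$-complement.
- **Burnside.** A nontrivial automorphism of a $q$-group $Q$ of order prime to $q$ acts nontrivially on $Q/\Phi(Q)$.
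- **Dedekind.** A group of odd order in which every subgroup is normal is abelian.
- An automorphism of a finite abelian group that preserves every subgroup is a power map $n\mapsto n^s$.

A universe is *complete* on $L$ if every irreducible complex representation of $L$ occurs in its complexification. Equivalently, $1\to L$ lies in its transfer system. Taking $\mathcal C$ to be the conjugacy class of a subgroup $H\neq1$ gives:

> **(∗)** If $G$ is saturated, there is a $G$-universe $\mathcal U$ that is not complete on $H$, but is complete on every subgroup containing no conjugate of $H$.

*Proof of Theorem B.* Let $G$ be saturated.

**Step 1: $G$ is nilpotent.** Suppose not. Then $G$ has no normal $q$-complement for some prime $q$. By Frobenius's theorem, there are a $q$-subgroup $Q$ and a $p$-element $h$, with $p\ne q$, that induces an automorphism of order $p$ on $Q$. By Burnside's theorem, $h$ moves some linear character $\lambda$ of $Q$.

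Put $H=\langle h\rangle$ and $L=Q\times\langle h^p\rangle$, and take $\mathcal U$ as in (∗). Since $|H|$ does not divide $|L|$, the universe is complete on $L$.

Let $\theta$ be any linear character of $H$. Choose $0\ne v\in\mathcal U\otimes\mathbb C$ on which $L$ acts by $\lambda\times\theta|_{\langle h^p\rangle}$. The vectors $v,hv,\dots,h^{p-1}v$ afford distinct characters of $Q$, so they are linearly independent. Then
$$\sum_{i=0}^{p-1}\theta(h)^{-i}h^iv$$
is a nonzero vector affording $\theta$. So $\mathcal U$ is complete on $H$, a contradiction.

By Lemma 2.1, every Sylow subgroup of $G$ is now saturated. We may therefore assume that $G$ is a nontrivial $p$-group.

**Step 2: if $p=2$, then $G$ is cyclic.** We use induction on $|G|$. Let $Z$ be a central subgroup of order 2. Given an invariant set $\overline{\mathcal C}$ of subgroups of $G/Z$, let $\mathcal C$ consist of their preimages together with $Z$.

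A universe realizing $\mathcal R_{\mathcal C}$ is not complete on $Z$, so $Z$ acts trivially on it. As a $G/Z$-universe it realizes $\mathcal R_{\overline{\mathcal C}}$. Thus $G/Z$ is saturated, and so it is cyclic. Hence $G$ is abelian. By Lemma 2.1 and Proposition 6.1 it contains no $C_2\times C_2$, so it is cyclic.

**Step 3: a configuration in odd $p$-groups.** Suppose $p$ is odd and $G$ is non-abelian. By Dedekind's theorem, some cyclic subgroup is not normal. Choose a non-normal $H=\langle h\rangle$ whose normal closure $N$ has least possible order.

Put $N_0=\langle h^p\rangle[N,G]$. It is normal in $G$ and has index $p$ in $N$. It is nontrivial, because $h$ is not central. It contains no conjugate of $H$.

By minimality, every cyclic subgroup of $N_0$ is normal in $G$. So $N_0$ is abelian, and each $g\in G$ acts on it by a power map $n\mapsto n^{s(g)}$. Elements of order $p$ in $N_0$ generate normal subgroups of order $p$, so they are central in $G$. In particular $s(g)\equiv1\pmod p$.

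Since $h^p\in N_0$, we have $s(h)^p\equiv1$ modulo the exponent of $N_0$. As $p$ is odd, that exponent divides $p(s(h)-1)$. Hence $[N,N]=N_0^{\,s(h)-1}$ is central of exponent dividing $p$. Again because $p$ is odd, it follows that $(ab)^p=a^pb^p$ for all $a,b\in N$.

Choose $g$ not normalizing $H$. Put $s=s(g)$ and $z=h^{-s}h^g$. Then $z\in N_0\setminus H$, and
$$z^p=h^{-ps}(h^p)^g=1.$$
So $z$ is central of order $p$. The abelian group $E=H\times\langle z\rangle$ is normalized by $g$, and
$$h^{g^i}=h^{s^i}z^i\qquad(i\ge0).$$

**Step 4: the contradiction.** Take $\mathcal U$ as in (∗). It is complete on $L=\langle h^p\rangle\times\langle z\rangle\le N_0$.

Let $\theta$ be a linear character of $H$, and put $\zeta=\theta(h)$. If $\zeta^s=\zeta$, let $\omega$ be a primitive $p$-th root of unity. Otherwise let $\omega=1$.

By completeness on $L$, some character $\chi$ of $E$ occurring in $\mathcal U\otimes\mathbb C$ has $\chi(h^p)=\zeta^p$ and $\chi(z)=\omega$. Write $\chi(h)=\zeta\epsilon$, where $\epsilon^p=1$. The conjugates of $\chi$ under powers of $g$ also occur. Their values at $h$ are
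$$\zeta^{s^i}\epsilon\,\omega^i\qquad(i\ge0).$$

One of these values is $\zeta$. If $\zeta^s=\zeta$, choose $i$ with $\omega^i=\epsilon^{-1}$. Otherwise $\zeta$ has order $p^k$ with $k\ge2$, and $s$ generates a nontrivial subgroup of the cyclic $p$-group $1+p\mathbb Z/p^k\mathbb Z$. That subgroup contains $1+p^{k-1}\mathbb Z/p^k\mathbb Z$. So we can choose $i$ with $\zeta^{s^i}=\zeta\epsilon^{-1}$.

Thus every $\theta$ occurs, and $\mathcal U$ is complete on $H$. This contradicts (∗). ∎

*Proof of Theorem C.* A saturated group is abelian by Theorem B, so its subgroups are saturated by Lemma 2.1. Apply Proposition 6.1. ∎

*Proof of Corollary D.* The listed groups are saturated by Rubin's theorem on cyclic $p$-groups and by Theorem A.

Conversely, let $G$ be saturated. It is abelian by Theorem B, it has rank at most two by [M], and all its subgroups are saturated. By Proposition 6.1, its Sylow 2-, 3- and 5-subgroups are cyclic. If 2 or 3 divides $|G|$, Rubin's theorem on $C_{pq}$ shows that no other prime divides $|G|$. ∎

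## References

[A] E. Aitken, *Equivariant linear isometries and infinite little discs operads via transfer systems*, arXiv:2601.15800 (2026).

[B] J. Bannwart, *Realization of saturated transfer systems on cyclic groups of order $p^nq^m$ by linear isometries $N_\infty$-operads*, arXiv:2311.01608 (2023).

[BH] A. J. Blumberg and M. A. Hill, *Operadic multiplications in equivariant spectra, norms, and transfers*, Adv. Math. 285 (2015).

[HMOO] U. Hafeez, P. Marcus, K. Ormsby and A. Osorno, *Saturated and linear isometric transfer systems for cyclic groups of order $p^mq^n$*, arXiv:2109.08210 (2021).

[M] E. MacBrough, *Equivariant linear isometries operads over Abelian groups*, arXiv:2311.08797 (2023).

[R] J. Rubin, *Detecting Steiner and linear isometries operads*, Glasgow Math. J. 63 (2021).

[Ro] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[X] Y. Xia, *Equivariant linear isometries operads over non-abelian $p$-groups*, MIT SPUR paper (2024).
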